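# Convergence rates of periodic ground state energies in reflection positive quantum spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the error made when the ground state energy per site of an infinite quantum spin system is computed on a torus of side $L$. For a class of reflection positive models containing the Heisenberg antiferromagnet of any spin, we show that this error is $O(L^{-2})$ in every dimension, with no assumption on the spectrum. The exponent is optimal in the class. In dimension $d\le3$, we then show that a uniform spectral gap suffices to make the error exponentially small.

## 1. Introduction

Ground state energies of quantum lattice models are usually computed with periodic boundary conditions and then extrapolated. Let $e_L$ be the energy per site on the $d$-dimensional torus of side $L$, and $e_\infty$ its limit. Cutting the bonds along the faces of a cube gives $|e_L-e_\infty|=O(L^{-1})$. This is also the accuracy guaranteed for the cluster bounds of Anderson [1, 3, 12].

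The true error is believed to be much smaller. It should be of order $L^{-2}$ for critical chains [2], and of order $L^{-d-1}$ for Néel ordered antiferromagnets [8, 17], in agreement with simulations [19]. For gapped systems it should be exponentially small, as in massive field theories [16].

Outside exactly solvable models, rigorous results generally require a small parameter, as in the cluster expansions of [20]. A recent alternative is to verify a numerical criterion on a finite system and propagate it to all scales [7, 18]. This leaves two basic questions.

- Is the convergence faster than $L^{-1}$ for a gapless interacting model such as the square-lattice antiferromagnet?
- In three dimensions, does a spectral gap by itself imply exponential convergence?

To our knowledge, both were open. We answer them for reflection positive models. We first prove that, in any dimension and for all even $L\ge4$,
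$$
0\le e_\infty-e_L\le\frac{C}{L^2}.\tag{1.1}
$$
We then prove that, if $d\le3$ and the model is uniformly gapped on tori,
$$
0\le e_\infty-e_L\le C\,\mathrm e^{-\alpha L}.\tag{1.2}
$$
The second result needs no weak coupling, frustration-freeness, area law or finite-size criterion, and it allows nearly degenerate ground states.

The proof of (1.1) switches the Hamiltonian off gradually near the faces of the cube, and bounds the resulting operator by a chessboard estimate [4, 5, 6]. Local energy operators with slowly varying cutoffs were recently used in [21] to study infinite-volume ground states of the square-lattice antiferromagnet. We claim no priority for the operator inequality of Proposition 5.1 in that model.

For (1.2), we fold the ground state of one torus into a trial state for a slightly shorter one, using the reflection argument of Kennedy, Lieb and Shastry [11] (see also [13]). By the estimate behind (1.1), there is a length at which folding costs less than the gap. At that length, the Gaussian filter of Hastings [9] shows that the two energy densities are exponentially close. Monotonicity turns this single comparison into (1.2).

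We do not obtain the predicted order $L^{-d-1}$ for the antiferromagnet when $d\ge2$. We do not prove (1.2) for $d\ge4$, and we do not treat models without reflection positivity.

Section 2 describes the models and Section 3 states the results. Folding is introduced in Section 4. The bounds (1.1) and (1.2) are proved in Sections 5 and 6, and Section 7 shows that the exponent in (1.1) cannot be improved.

## 2. Presentation of the models

### 2.1. Reflection positive Hamiltonians on tori

Each site carries the space $\mathbb C^q$, equipped with an antiunitary operator $\Theta$. We fix self-adjoint matrices $A,S^1,\dots,S^m$ and signs $\eta_a\in\{\pm1\}$ such that
$$
\Theta A\Theta^{-1}=A,\qquad \Theta S^a\Theta^{-1}=\eta_aS^a .
$$
The couplings $J_a:\mathbb Z^d\to\mathbb R$ are supported in $\{-1,0,1\}^d\setminus\{0\}$, and are invariant under a change of sign of any coordinate.

An *even torus* is a set $\Lambda=\prod_{j=1}^d\mathbb Z/L_j\mathbb Z$ whose sides $L_j$ are even and at least $4$. Its Hamiltonian is
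$$
H_\Lambda=\sum_{x\in\Lambda}A_x-\frac12\sum_{x\in\Lambda}\sum_{a,z}\eta_aJ_a(z)\,S^a_xS^a_{x+z}.\tag{2.1}
$$
Throughout, we assume reflection positivity in the following form.

> **(A1)** For every $a$, every direction $j$ and every $k\in\mathbb R^d$,
> $$\sum_{z:\,z_j=1}J_a(z)\exp\Big(\mathrm i\sum_{i\ne j}k_iz_i\Big)\ge0 .$$

For nearest-neighbour couplings, (A1) just says that $J_a\ge0$. The main examples are the following.

- If $\Theta$ is time reversal and $S^1,S^2,S^3$ are spin matrices, then $\eta_a=-1$. This gives the Heisenberg and XYZ antiferromagnets of any spin, with an optional single-ion anisotropy $A$.
- The same choice covers the frustrated $J_1$–$J_2$ model on the square lattice for $|J_2|\le J_1/2$, since (A1) then reads $J_1+2J_2\cos k\ge0$.
- If $\Theta$ is complex conjugation, we obtain the XY model and the transverse-field Ising model at any field.

Let $E(\Lambda)$ be the lowest eigenvalue of $H_\Lambda$, and $e(\Lambda)=E(\Lambda)/|\Lambda|$. Let $\omega_\Lambda$ be the state given by the normalized projection onto the lowest eigenspace. It is translation invariant. When all sides equal $L$, we write $e_L$ and $\omega_L$. We set $e_\infty=\lim e_L$; the existence of this limit is standard, and also follows from Lemma 4.2.

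Our estimates involve the constants
$$
\lambda=\sum_{a,z}|J_a(z)|\,\|S^a\|^2,\qquad
\kappa=\frac12\sum_{a,z}|z|_1|J_a(z)|\,\|S^a\|^2,\qquad
v=2\|A\|+4\mathrm e\lambda .
$$
We exclude the trivial case $v=0$.

### 2.2. Gapped models

The next assumption is used only for exponential convergence.

> **(A2)** There exist $\gamma,c_0>0$ and $L_0$ with the following property. If the smallest side $L$ of an even torus $\Lambda$ is at least $L_0$, and its largest side is at most $2L$, then
> $$\sigma\big(H_\Lambda-E(\Lambda)\big)\subset[0,\mathrm e^{-c_0L}]\cup[\gamma,\infty).$$
> Moreover, each translation by a vector of $2\mathbb Z^d$ acts as a scalar on the range of $P_\Lambda:=\mathbf 1\big(H_\Lambda-E(\Lambda)<\gamma\big)$.

If these tori have a unique ground state and a gap at least $\gamma$, then (A2) holds for every $c_0$. The general form also allows discrete symmetry breaking, including order of period two. No bound on the rank of $P_\Lambda$ is required.

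## 3. Main results

We begin with the bound that requires no spectral information. Set $c_L=\cos\frac{\pi}{L+1}$.

**Theorem 3.1** (Convergence rate without a gap). *Let $d\ge1$ and assume (A1). Then $e_L$ is nondecreasing along even $L\ge4$, and*
$$
0\le e_\infty-e_L\le\kappa(1-c_L)\le\frac{\pi^2\kappa}{2(L+1)^2}.\tag{3.1}
$$
*If $A=0$ and the couplings are nearest-neighbour, as in the Heisenberg antiferromagnet, then*
$$
e_L\le e_\infty\le c_L\,e_L .\tag{3.2}
$$
*In every dimension, there is a model satisfying (A1) for which $L^2(e_\infty-e_L)$ has a positive limit.*

The same accuracy can be obtained from a single open cluster. Define
$$
s_L(t)=\sqrt{\tfrac2{L+1}}\,\sin\tfrac{\pi t}{L+1}\quad(1\le t\le L),\qquad s_L(t)=0\quad\text{otherwise}.
$$
With $u_x=\prod_js_L(x_j)$, consider the operator
$$
W_L=\sum_{x\in\mathbb Z^d}u_x^2A_x-\frac12\sum_{x\in\mathbb Z^d}\sum_{a,z}\eta_aJ_a(z)\,u_xu_{x+z}\,S^a_xS^a_{x+z},
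$$
which acts on the spins in $\{1,\dots,L\}^d$. Let $w_L$ be its lowest eigenvalue.

**Corollary 3.2.** *Under (A1), for every integer $L\ge2$,*
$$
w_L-\kappa(1-c_L)\le e_\infty\le w_L .
$$
*In the situation of (3.2), one has $w_L/c_L\le e_\infty\le w_L$.*

We now turn to gapped models. Set
$$
\theta=\min\Big\{\frac12,\frac{\gamma}{4v}\Big\}.
$$

**Theorem 3.3** (Convergence rate with a gap). *Let $d\le3$, assume (A1) and (A2), and let $0<\alpha<\min\{\theta/6,\,c_0/2\}$. There is a constant $C$ such that the following estimates hold for all even $L\ge4$.*

- *Ground state energy per site:*
$$0\le e_\infty-e_L\le C\mathrm e^{-\alpha L}.$$
- *Local observables: if the projections $P_\Lambda$ in (A2) have rank one, then $\omega_L$ converges to a state $\omega_\infty$ on $\mathbb Z^d$, and*
$$|\omega_L(O)-\omega_\infty(O)|\le C\|O\|\,\mathrm e^{-\alpha L}$$
*for every $O$ supported in $\{1,\dots,r\}^d$ with $r\le L/6$.*

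## 4. Layers and folding

### 4.1. Decomposition into layers

For a weight $u:\Lambda\to\mathbb R$, let
$$
H_\Lambda[u]=\sum_xu_x^2A_x-\frac12\sum_x\sum_{a,z}\eta_aJ_a(z)\,u_xu_{x+z}\,S^a_xS^a_{x+z}.
$$
We single out one direction, say the first, and write $\Lambda=(\mathbb Z/n\mathbb Z)\times\Gamma$. When $d=1$, $\Gamma$ is a point. We view $\Lambda$ as a ring of $n$ layers, and denote by $u_t$ the restriction of $u$ to layer $t$.

By (A1), the circulant matrix $K_a(y,y')=J_a(1,y'-y)$ on $\Gamma$ is real, symmetric and positive semidefinite. Let $R_a$ be its real symmetric square root. For $\mu=(a,y)$ and $f:\Gamma\to\mathbb R$, put
$$
C_\mu[f]=\sum_{y'\in\Gamma}R_a(y,y')f(y')S^a_{y'},\qquad\eta_\mu=\eta_a .
$$
Let $D[f]$ collect the terms contained in a single layer with weight $f$. Then
$$
H_\Lambda[u]=\sum_tD[u_t]_t-\sum_t\sum_\mu\eta_\mu\,C_\mu[u_t]_t\,C_\mu[u_{t+1}]_{t+1},\tag{4.1}
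$$
where the outer subscript indicates the layer on which an operator acts.

The operators $D[f]$ and $C_\mu[f]$ are self-adjoint. Conjugation by $\Theta^{\otimes\Gamma}$ fixes $D[f]$ and multiplies $C_\mu[f]$ by $\eta_\mu$. The coupling in (4.1) is symmetric under the exchange of the two layers together with their weights.

### 4.2. Folding a state

The following lemma is the ground state reflection argument of [11]. We include the proof because we need the trial states themselves.

**Lemma 4.1.** *For $i=1,2$, let $\mathcal H_i$ be a finite-dimensional Hilbert space with an antiunitary operator $\Theta_i$. Let $X_i$ and $B_{i,\nu}$ be self-adjoint operators on $\mathcal H_i$ such that*
$$
\Theta_iX_i\Theta_i^{-1}=X_i,\qquad\Theta_iB_{i,\nu}\Theta_i^{-1}=\eta_\nu B_{i,\nu},\qquad\eta_\nu=\pm1 .
$$
*On $\mathcal H_i\otimes\mathcal H_j$, define*
$$
H^{ij}=X_i\otimes1+1\otimes X_j-\sum_\nu\eta_\nu B_{i,\nu}\otimes B_{j,\nu}.
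$$
*For every unit vector $\psi\in\mathcal H_1\otimes\mathcal H_2$, there are unit vectors $\psi_i\in\mathcal H_i\otimes\mathcal H_i$ such that*
$$
\langle\psi_1,H^{11}\psi_1\rangle+\langle\psi_2,H^{22}\psi_2\rangle\le2\langle\psi,H^{12}\psi\rangle .\tag{4.2}
$$
*Moreover, $\psi_1$ and $\psi$ have the same reduced density matrix on the first factor.*

*Proof.* Take a Schmidt decomposition $\psi=\sum_k\sigma_kf_{1,k}\otimes f_{2,k}$ with $\sigma_k>0$, and set
$$
\psi_i=\sum_k\sigma_k\,f_{i,k}\otimes\Theta_if_{i,k}.
$$
The statement on reduced density matrices is immediate. Since $X_i$ commutes with $\Theta_i$, the terms containing $X_1$ and $X_2$ contribute equally to both sides of (4.2).

Fix $\nu$ and put $b^i_{kl}=\langle f_{i,k},B_{i,\nu}f_{i,l}\rangle$. Antiunitarity gives $\langle\Theta_if_{i,k},B_{i,\nu}\Theta_if_{i,l}\rangle=\eta_\nu\overline{b^i_{kl}}$. Hence
$$
\eta_\nu\langle\psi_i,B_{i,\nu}\otimes B_{i,\nu}\,\psi_i\rangle=\sum_{k,l}\sigma_k\sigma_l|b^i_{kl}|^2 .
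$$
On the other hand,
$$
2\eta_\nu\langle\psi,B_{1,\nu}\otimes B_{2,\nu}\,\psi\rangle\le2\sum_{k,l}\sigma_k\sigma_l|b^1_{kl}||b^2_{kl}|\le\sum_{k,l}\sigma_k\sigma_l\big(|b^1_{kl}|^2+|b^2_{kl}|^2\big).
$$
Summing over $\nu$ proves (4.2). ∎

We apply the lemma to (4.1) by cutting the ring into two arcs of $b\ge2$ and $n-b\ge2$ layers. Here $X_i$ is the sum of the terms inside arc $i$, and $\nu$ labels both $\mu$ and the cut. If the first arc is $\{1,\dots,b\}$, then $H^{11}$ is the Hamiltonian of a ring of $2b$ layers with weights
$$
u_1,\dots,u_b,u_b,\dots,u_1 .
$$
We call $\psi_1$ the *fold* of $\psi$ over this arc.

### 4.3. Dependence on the length of the ring

Fix $\Gamma$ and write $E_n=E\big((\mathbb Z/n\mathbb Z)\times\Gamma\big)$. All lengths $n$ below are even and at least $4$.

**Lemma 4.2.** *The limit $\varepsilon=\lim E_n/n$ exists, and the sequence*
$$
G_n:=n\varepsilon-E_n
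$$
*is nonnegative, nonincreasing and convex. In particular, $e(\Lambda)$ is nondecreasing in each side of $\Lambda$, and $e(\Lambda)\le e_\infty$.*

*Proof.* For $n\ge6$, apply Lemma 4.1 to a ground state, with arcs of lengths $n/2-1$ and $n/2+1$. This gives
$$
\delta_n:=2E_n-E_{n-2}-E_{n+2}\ge0 .\tag{4.3}
$$
The increments $E_{n+2}-E_n$ are therefore nonincreasing. As $E_n/n$ is bounded, they have a finite limit $2\varepsilon$, and $E_n/n\to\varepsilon$. Each increment is at least $2\varepsilon$. Thus $G_n$ is nonincreasing and convex.

Next, cut a ring of $2n$ layers into four consecutive arcs of length $n/2$. Let $\mathcal H_1$ describe the first and third arcs, and $\mathcal H_2$ the other two. Each of $H^{11}$ and $H^{22}$ then describes two uncoupled rings of length $n$, so (4.2) yields $E_{2n}\ge2E_n$. Iterating, we get $E_n/n\le\varepsilon$, that is, $G_n\ge0$.

It follows that $E_n/n=\varepsilon-G_n/n$ is nondecreasing. The same holds in every direction. ∎

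The inequality $E_{2n}\ge2E_n$ is the zero-temperature form of the partition function inequality $Z_{2n}\le Z_n^2$ used in [7, 18].

## 5. Proof of Theorem 3.1: the general case

### 5.1. A lower bound on weighted Hamiltonians

**Proposition 5.1.** *For every even torus $\Lambda$ and every $u:\Lambda\to\mathbb R$,*
$$
H_\Lambda[u]\ge e(\Lambda)\sum_xu_x^2 .
$$

*Proof.* We follow the extremal proof of the chessboard estimate [5]. Let $U$ be the finite set of values of $u$. For $f\in U^\Lambda$, set
$$
F(f)=\min\sigma(H_\Lambda[f])-e(\Lambda)\sum_xf_x^2 .
$$
If $f$ is a constant $c$, then $H_\Lambda[f]=c^2H_\Lambda$ and $F(f)=0$. It is therefore enough to show that some minimizer of $F$ is constant.

Cut $\Lambda$ into two equal halves in some direction. Let $f'$ and $f''$ be the weights obtained by keeping $f$ on one half and reflecting it onto the other. Lemma 4.1 and the identity $\sum(f')^2+\sum(f'')^2=2\sum f^2$ give
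$$
F(f')+F(f'')\le2F(f).
$$
So the reflections of a minimizer are minimizers.

Let $\mathcal M_j$ be the set of minimizers that do not depend on $x_1,\dots,x_j$. The set $\mathcal M_0$ is nonempty. Suppose that $\mathcal M_{j-1}$ is nonempty. It is stable under reflections in direction $j$. Choose $f\in\mathcal M_{j-1}$ with the longest possible run of consecutive equal layers in that direction, and let $r$ be the length of the run.

Reflect the half-torus that ends with the last layer of the run. The result lies in $\mathcal M_{j-1}$ and has a run of length at least $\min(2r,L_j)$. By maximality $r=L_j$, so $f\in\mathcal M_j$. By induction, $\mathcal M_d$ is nonempty. ∎

### 5.2. Proof of the bounds in Theorem 3.1 and Corollary 3.2

The vector $s_L$ is the normalized top eigenvector of the adjacency matrix of a path with $L$ vertices. Hence
$$
\sum_ts_L(t)^2=1,\qquad\sum_ts_L(t)s_L(t+1)=c_L .
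$$
For the product weight $u$ defining $W_L$, it follows that
$$
\sum_xu_x^2=1,\qquad\sum_xu_xu_{x+z}=c_L^{|z|_1}\quad\text{for }z\in\{-1,0,1\}^d .
$$
On a cubic torus of even side $M\ge L+2$, the operator $H_\Lambda[u]$ equals $W_L\otimes1$. Proposition 5.1 gives $w_L\ge e_M$. Letting $M\to\infty$, we obtain
$$
w_L\ge e_\infty .\tag{5.1}
$$

Now let $M\ge\max(L,4)$ be even, and regard $\{1,\dots,L\}^d$ as a subset of the torus of side $M$. Translation invariance of $\omega_M$ gives
$$
\omega_M(W_L)=\omega_M(A_0)-\frac12\sum_{a,z}c_L^{|z|_1}\eta_aJ_a(z)\,\omega_M(S^a_0S^a_z).\tag{5.2}
$$
The energy $e_M$ is the same expression with $c_L$ replaced by $1$. Since $0\le1-c_L^k\le k(1-c_L)$, we deduce from (5.1) and (5.2) that
$$
e_\infty\le w_L\le\omega_M(W_L)\le e_M+\kappa(1-c_L).\tag{5.3}
$$
If $A=0$ and the couplings are nearest-neighbour, then (5.2) reads $\omega_M(W_L)=c_Le_M$.

Taking $M=L$ and using Lemma 4.2 proves (3.1) and (3.2). Letting $M\to\infty$ proves Corollary 3.2. The last assertion of Theorem 3.1 is proved in Section 7. ∎

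### 5.3. The estimate in a single direction

For the gapped case we need the same bound at fixed cross-section.

**Lemma 5.2.** *With the notation of Lemma 4.2, one has $G_n\le5\kappa|\Gamma|/n$.*

*Proof.* Use the weight $u(t,y)=s_n(t)$ on $(\mathbb Z/M\mathbb Z)\times\Gamma$, with $M\ge n+2$. The weighted Hamiltonian is an operator $W$ on the layers $1,\dots,n$, independent of $M$. Proposition 5.1 gives $W\ge E_M/M$, and so $W\ge\varepsilon$.

Evaluate $W$ in the translation invariant ground state of the ring of length $n$. As in (5.2), the result is $E_n/n$ with the contribution of the couplings between layers multiplied by $c_n$. Therefore
$$
\varepsilon\le\frac{E_n}{n}+\kappa|\Gamma|(1-c_n).
$$
We conclude with $1-c_n\le\pi^2/(2n^2)\le5/n^2$. ∎

## 6. Proof of Theorem 3.3: the gapped case

We call a torus *$(\gamma,w)$-gapped* if the spectrum of $H_\Lambda-E(\Lambda)$ lies in $[0,w]\cup[\gamma,\infty)$. At fixed $\Gamma$, we denote by $P_n$ the projection $P_\Lambda$ of the ring of length $n$.

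### 6.1. Comparing rings of neighbouring lengths

We use the Lieb–Robinson bound [14] in the form of [10, Theorem 1]. Let $H'=\sum_Zh_Z$ satisfy $\sum_{Z\ni x}\|h_Z\|\,|Z|\,\mathrm e^{\operatorname{diam}Z}\le v/2$ for all $x$. If $O$ and $O'$ have disjoint supports $X$ and $X'$, then
$$
\big\|[\mathrm e^{\mathrm itH'}O\mathrm e^{-\mathrm itH'},O']\big\|\le2\|O\|\|O'\|\,|X|\,\mathrm e^{v|t|-\operatorname{dist}(X,X')}.\tag{6.1}
$$
With the $\ell^\infty$ distance and our choice of $v$, this applies to any partial sum of the terms of (2.1).

Let $I=\{1,\dots,b\}\times\Gamma$, and let $H_I$ be the sum of the terms supported in $I$. Let $\ell\ge1$ be an integer, and let $O$ be a self-adjoint operator whose support $X\neq\emptyset$ lies in the layers $\ell+1,\dots,b-\ell$. Following [9], define
$$
\widetilde O=\int_{\mathbb R}g(t)\,\mathrm e^{\mathrm itH_I}O\mathrm e^{-\mathrm itH_I}\,\mathrm dt,
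$$
where $g$ is the centered Gaussian density of variance $\tau^2=\ell/(2v\gamma)$. The operator $\widetilde O$ is self-adjoint and supported in $I$. It is the same for all rings with at least $b+2$ layers.

**Lemma 6.1.** *Suppose that such a ring is $(\gamma,w)$-gapped, with low-energy projection $P$. For every unit vector $\Phi\in\operatorname{Ran}P$,*
$$
\|(\widetilde O-POP)\Phi\|\le\rho\|O\|,\qquad\rho:=6|\Gamma||X|\,\mathrm e^{-\theta\ell}+2\tau w .\tag{6.2}
$$

*Proof.* Let $H$ be the Hamiltonian of the ring minus its ground state energy. Define $\widehat O$ like $\widetilde O$, with $H$ in place of $H_I$.

We have $\|(\mathrm e^{-\mathrm itH}-1)\Phi\|\le w|t|$ and $\int|t|g(t)\,\mathrm dt\le\tau$. Hence
$$
\|\widehat O\Phi-\mathrm e^{-\tau^2H^2/2}O\Phi\|\le\tau w\|O\|.
$$
The spectral assumption gives $\|\mathrm e^{-\tau^2H^2/2}-P\|\le\tau w+\mathrm e^{-\tau^2\gamma^2/2}$. Therefore
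$$
\|(\widehat O-POP)\Phi\|\le\big(2\tau w+\mathrm e^{-\gamma\ell/(4v)}\big)\|O\|.\tag{6.3}
$$

The terms joining $I$ to its complement have total norm at most $2\lambda|\Gamma|$, and their supports are at distance at least $\ell$ from $X$. Duhamel's formula, (6.1) and $4\lambda\le v$ give
$$
\|\mathrm e^{\mathrm itH}O\mathrm e^{-\mathrm itH}-\mathrm e^{\mathrm itH_I}O\mathrm e^{-\mathrm itH_I}\|\le|\Gamma||X|\,\|O\|\,\mathrm e^{v|t|-\ell}.
$$
We use this for $|t|\le\ell/(2v)$. For the remaining times we use the bound $2\|O\|$; they have Gaussian measure at most $2\mathrm e^{-\gamma\ell/(4v)}$. We find
$$
\|\widehat O-\widetilde O\|\le\big(|\Gamma||X|\,\mathrm e^{-\ell/2}+4\mathrm e^{-\gamma\ell/(4v)}\big)\|O\|.
$$
Together with (6.3), this proves (6.2). ∎

The next lemma shows that a modest bound on the second difference $\delta_n$ of (4.3) gives an exponentially accurate comparison of two rings.

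**Lemma 6.2.** *Suppose that the rings of lengths $n$ and $n-2$ are $(\gamma,w)$-gapped, and that $\delta_n\le\gamma/2$. Let $O$ be as above, with $b=n/2-1$. Let $o_n$ and $o_{n-2}$ be real numbers such that*
$$
\|P_kOP_k-o_kP_k\|\le w\qquad\text{for }k\in\{n-2,n\}.
$$
*Then $|o_n-o_{n-2}|\le3(\rho\|O\|+w)$.*

*Proof.* Let $\Omega$ be a normalized ground state of the ring of length $n$, and let $\psi$ be its fold over $I$. This is a state of the ring of length $2b=n-2$. The fold over the other arc has energy at least $E_{n+2}$. By (4.2), the energy of $\psi$ is thus at most
$$
2E_n-E_{n+2}=E_{n-2}+\delta_n .
$$
It follows that $\|(1-P_{n-2})\psi\|^2\le\delta_n/\gamma\le1/2$. The unit vector $\Phi=P_{n-2}\psi/\|P_{n-2}\psi\|$ therefore satisfies $\langle\Phi,\psi\rangle\ge1/\sqrt2$.

Lemma 6.1 on the shorter ring gives
$$
\|(\widetilde O-o_{n-2})\Phi\|\le\rho\|O\|+w .
$$
The vectors $\psi$ and $\Omega$ have the same reduced density matrix on $I$, which supports $\widetilde O$. So Lemma 6.1 on the longer ring gives
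$$
\|(\widetilde O-o_n)\psi\|=\|(\widetilde O-o_n)\Omega\|\le\rho\|O\|+w .
$$
The result follows from the identity
$$
(o_n-o_{n-2})\langle\Phi,\psi\rangle=\langle(\widetilde O-o_{n-2})\Phi,\psi\rangle-\langle\Phi,(\widetilde O-o_n)\psi\rangle
$$
and from $2\sqrt2\le3$. ∎

### 6.2. Conclusion of the proof

It suffices to treat large even $L$, since finitely many sizes can be absorbed in $C$. Below, $C$ denotes constants independent of $L$.

Fix a direction, and a cross-section $\Gamma$ whose sides all belong to $\{L,L+2\}$. Since $d\le3$,
$$
|\Gamma|\le(L+2)^2 .\tag{6.4}
$$
By (A2), all rings with $5L/6\le n\le L+2$ are $(\gamma,w)$-gapped, with $w=\mathrm e^{-c_0L/2}$. We take $\ell=\lfloor L/6\rfloor$.

#### Step 1: *A length at which folding costs less than the gap*

Let $k=\lfloor L/12\rfloor$, $n_0=L-4k$ and $n_1=L-2k$. By Lemma 4.2, the numbers $p_n=G_n-G_{n+2}$ are nonnegative and nonincreasing, and $\delta_n=p_{n-2}-p_n$. Therefore
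$$
k\,p_{n_1}\le p_{n_0}+p_{n_0+2}+\dots+p_{n_1-2}\le G_{n_0},
$$
and
$$
\delta_{n_1+2}+\delta_{n_1+4}+\dots+\delta_L=p_{n_1}-p_L\le p_{n_1}.
$$
The last sum has $k$ terms. By Lemma 5.2 and (6.4), there is thus an even $n$ with $5L/6+2\le n\le L$ and
$$
\delta_n\le\frac{G_{n_0}}{k^2}\le\frac{5\kappa|\Gamma|}{n_0k^2}\le\frac CL .\tag{6.5}
$$
For large $L$, this is at most $\gamma/2$.

#### Step 2: *Convergence of the energy per site*

Let $h$ be the sum of the terms of (4.1), with $u=1$, corresponding to $t=\ell+1$ and $t=\ell+2$. It is supported in the layers $\ell+1,\ell+2,\ell+3$, and $\|h\|\le C|\Gamma|$. For $L\ge36$ we have $2\ell+3\le n/2-1$, so $h$ satisfies the support condition of Lemma 6.2.

For $n'\in\{n-2,n\}$, the Hamiltonian of the ring of length $n'$ is the sum of the $n'/2$ translates of $h$ by even numbers of layers. By (A2), these translates have the same compression to $\operatorname{Ran}P_{n'}$. Hence
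$$
\Big\|P_{n'}hP_{n'}-\frac{2E_{n'}}{n'}P_{n'}\Big\|\le w .
$$
We apply Lemma 6.2 at the length $n$ of Step 1. The quantities $|\Gamma|$, $|X|$, $\|h\|$ and $\tau$ are bounded by powers of $L$, and $\alpha<\min\{\theta/6,c_0/2\}$. We obtain
$$
\frac{E_n}{n}-\frac{E_{n-2}}{n-2}\le CL^{-2}\mathrm e^{-\alpha L}.
$$
On the other hand, $G_{n-2}\ge G_n\ge0$, so
$$
\frac{E_n}{n}-\frac{E_{n-2}}{n-2}=\frac{G_{n-2}}{n-2}-\frac{G_n}{n}\ge\frac{2G_n}{n(n-2)}.
$$
As $n\le L$, we conclude that
$$
G_L\le G_n\le C\mathrm e^{-\alpha L}.\tag{6.6}
$$
This holds in every direction and for every cross-section with sides in $\{L,L+2\}$.

For $0\le j\le d$, let $\Lambda_j$ be the torus whose first $j$ sides equal $L+2$ and whose other sides equal $L$. The tori $\Lambda_{j-1}$ and $\Lambda_j$ are rings of lengths $L$ and $L+2$ in direction $j$, over one such cross-section. By Lemma 4.2 and (6.6),
$$
0\le e(\Lambda_j)-e(\Lambda_{j-1})\le\frac{G_L}{L|\Gamma|}\le C\mathrm e^{-\alpha L}.
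$$
Summing over $j$ gives $0\le e_{L+2}-e_L\le C\mathrm e^{-\alpha L}$. Summing over all even sizes from $L$ onwards proves the first assertion.

#### Step 3: *Convergence of local observables*

Assume now that the projections $P_\Lambda$ have rank one, so that we may take $w=0$. For the pair $\Lambda_{j-1},\Lambda_j$, the bound (6.6) gives, for large $L$,
$$
\delta_{L+2}\le p_L\le G_L\le\gamma/2 .
$$
Let $O$ be self-adjoint and supported in $\{1,\dots,r\}^d$, with $r\le L/6$. Since $r+2\ell\le L/2$, we can translate $O$ so that it satisfies the support condition of Lemma 6.2 with $n=L+2$. This does not change its expectations.

We have $P_\Lambda OP_\Lambda=\omega_\Lambda(O)P_\Lambda$ for both tori. Lemma 6.2 yields
$$
|\omega_{\Lambda_j}(O)-\omega_{\Lambda_{j-1}}(O)|\le18\,|\Gamma|\,r^d\,\mathrm e^{-\theta\ell}\|O\|\le C\|O\|\,\mathrm e^{-\alpha L}.
$$
We sum over $j$, and then over all even sizes from $L$ onwards. This shows that $\omega_L(O)$ converges at the stated rate. A general $O$ is handled through its real and imaginary parts. The limit is a positive normalized functional on local observables, so it defines a state $\omega_\infty$. ∎

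**Remark 6.3.** The restriction $d\le3$ matters only in (6.5), which needs $|\Gamma|=o(L^3)$. The elementary surface bound $G_n\le C|\Gamma|$ would give only $\delta_n=O(1)$ in three dimensions, and this need not be smaller than the gap. The factor $1/n$ gained in Lemma 5.2 is what makes the three-dimensional case accessible.

## 7. An explicit example

We finish with a model for which the rate in Theorem 3.1 is attained. Place $d$ spins $\frac12$ on each site, with Pauli matrices $\sigma^{a,(j)}$ for $1\le j\le d$. Let $\mathbf e_j$ be the $j$-th unit vector, and set
$$
H_\Lambda=-\sum_{x\in\Lambda}\sum_{j=1}^d\Big(\sigma^{1,(j)}_x\sigma^{1,(j)}_{x+\mathbf e_j}+\sigma^{3,(j)}_x\sigma^{3,(j)}_{x+\mathbf e_j}\Big).
$$
This has the form (2.1), with $A=0$ and $\Theta$ the complex conjugation, and it satisfies (A1).

On the cubic torus of even side $L$, it is a sum of $dL^{d-1}$ uncoupled XX rings. By the Jordan–Wigner solution [15], the lowest energy of one ring in the sector with $N$ fermions is $-4\sin(\pi N/L)/\sin(\pi/L)$. This is minimal for $N=L/2$. Hence
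$$
e_L=-\frac{4d}{L\sin(\pi/L)},\qquad e_\infty=-\frac{4d}{\pi},\qquad e_\infty-e_L=\frac{2\pi d}{3L^2}+O(L^{-4}).
$$
This completes the proof of Theorem 3.1. For this model, (3.2) gives $e_\infty-e_L\le(2\pi d+o(1))L^{-2}$, which is asymptotically three times the true error.

## References

[1] P. W. Anderson. Limits on the energy of the antiferromagnetic ground state. *Phys. Rev.*, 83:1260, 1951.

[2] H. W. J. Blöte, J. L. Cardy, and M. P. Nightingale. Conformal invariance, the central charge, and universal finite-size amplitudes at criticality. *Phys. Rev. Lett.*, 56:742–745, 1986.

[3] J. Eisert. Lower bounds to variational problems with guarantees. arXiv:2301.06142.

[4] F. J. Dyson, E. H. Lieb, and B. Simon. Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. *J. Stat. Phys.*, 18:335–383, 1978.

[5] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon. Phase transitions and reflection positivity. I. *Commun. Math. Phys.*, 62:1–34, 1978.

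[6] J. Fröhlich and E. H. Lieb. Phase transitions in anisotropic lattice spin systems. *Commun. Math. Phys.*, 60:233–267, 1978.

[7] T. Grover. Extensions of the Haldane gap proof: higher dimensions, near degeneracy, fermions and tensor-network states. arXiv:2611.07400.

[8] P. Hasenfratz and F. Niedermayer. Finite size and temperature effects in the AF Heisenberg model. *Z. Phys. B*, 92:91–112, 1993.

[9] M. B. Hastings. Solving gapped Hamiltonians locally. *Phys. Rev. B*, 73:085115, 2006.

[10] M. B. Hastings. Locality in quantum systems. arXiv:1008.5137.

[11] T. Kennedy, E. H. Lieb, and B. S. Shastry. Existence of Néel order in some spin-1/2 Heisenberg antiferromagnets. *J. Stat. Phys.*, 53:1019–1030, 1988.

[12] I. Kull, N. Schuch, B. Dive, and M. Navascués. Lower bounds on ground-state energies of local Hamiltonians through the renormalization group. arXiv:2212.03014.

[13] E. H. Lieb and B. Nachtergaele. Stability of the Peierls instability for ring-shaped molecules. *Phys. Rev. B*, 51:4777–4791, 1995.

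[14] E. H. Lieb and D. W. Robinson. The finite group velocity of quantum spin systems. *Commun. Math. Phys.*, 28:251–257, 1972.

[15] E. H. Lieb, T. Schultz, and D. Mattis. Two soluble models of an antiferromagnetic chain. *Ann. Phys.*, 16:407–466, 1961.

[16] M. Lüscher. Volume dependence of the energy spectrum in massive quantum field theories. I. *Commun. Math. Phys.*, 104:177–206, 1986.

[17] H. Neuberger and T. Ziman. Finite-size effects in Heisenberg antiferromagnets. *Phys. Rev. B*, 39:2608–2618, 1989.

[18] OpenAI. The periodic spin-one Haldane gap. Preprint, github.com/openai/math, 2026.

[19] A. W. Sandvik. High-precision ground state parameters of the two-dimensional spin-1/2 Heisenberg model on the square lattice. arXiv:2601.20189.

[20] D. A. Yarotsky. Ground states in relatively bounded quantum perturbations of classical lattice systems. *Commun. Math. Phys.*, 261:799–819, 2006.

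[21] Néel order at strong coupling in the half-filled Hubbard model. Preprint, arXiv:2612.23527.
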